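\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title[Torus curves of type $(p,q)$]{Fundamental group and Alexander polynomial of torus curves of type $(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Oka and Pho, irreducible tame torus sextics have the generic fundamental group and Alexander polynomial, apart from one class. We consider all coprime types $(p,q)$, $p<q$. An irreducible torus curve, tame or not, has the generic Alexander polynomial unless $p=2$, or $6\mid pq$ and $(p-6)(q-6)\le 18$, or $(p,q)=(4,5)$. We construct exceptional curves for all of these types but six. The fundamental group is less rigid: irreducible tame curves whose group is not $\bZ_p*\bZ_q$ exist whenever $q$ has a divisor $N>1$ with $N\equiv\pm1 \bmod p$.
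\end{abstract}
\maketitle

\section{Introduction}
Let $2\le p<q$ be coprime integers and put $d=pq$. A curve $C\subset\bP^2$ is a {\em torus curve of type $(p,q)$} if it is defined by
\[F=f^q-g^p,\]
where $f,g$ are forms in $X,Y,Z$ of degree $p$ and $q$. Non-zero constants in front of the two terms can be absorbed into $f$ and $g$. Put $C_p=\{f=0\}$ and $C_q=\{g=0\}$. We call $C$ {\em irreducible} if the polynomial $F$ is irreducible, and {\em tame} if all singular points of $C$ lie on $C_p\cap C_q$. For generic $f,g$ one has $\pi_1(\bP^2-C)\cong\bZ_p*\bZ_q$ (\cite{Za,Oka75}), and the Alexander polynomial $\Delta_C(t)$, taken with respect to a generic line at infinity, is
\[\Delta_{p,q}(t)=\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)}.\]

In \cite{OP}, Oka and Pho proved that every irreducible tame curve of type $(2,3)$ has these generic invariants, except for the class $\{C_{3,9},3A_2\}$. In that class the group is bigger and $\Delta_C=\Delta_{2,3}^2$. Irreducible sextics are by now almost completely understood (\cite{OkaAlex,AD}), but much less is known for other types. Cogolludo-Agust\'in and Elduque \cite{CE1,CE2} showed that a {\em generic} member of the pencil $f^q-tg^p$ has the group $\bZ_p*\bZ_q$, however $C_p$ and $C_q$ meet. This does not cover the special members, and a tame curve can be special. The Alexander polynomial has been computed for tame curves with a smooth point of maximal contact \cite{ANO}, and for tame curves of type $(2,5)$ with one singular point and a smooth conic \cite{KO}. For the irreducible curves among these, it is generic.

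Our aim is to find out how far the theorem of Oka and Pho extends to all types.

In \S2, we prepare two lemmas. The second one produces curves of type $(p,Nm)$ from a weighted curve of type $(p,N)$.

In \S3, we treat the fundamental group (Theorem \ref{group}). The exceptional sextics are the first members of an infinite series. For every $q\equiv1\bmod p$, there is an irreducible tame curve with an exact sequence
\[1\to F((q-1)^2)\to\pi_1(\bP^2-C)\to\bZ_p*\bZ_q\to1,\]
where $F(n)$ is the free group of rank $n$. More generally, irreducible tame curves with a non-generic group exist as soon as $q$ has a divisor $N>1$ with $N\equiv\pm1\bmod p$. This covers every $q$ if $p=2,3,4,6$, and almost every $q$, in the sense of density, for any fixed $p$.

In \S4, we prove the main result (Theorem \ref{main}), which needs neither tameness nor any hypothesis on the singularities. Every irreducible torus curve of type $(p,q)$ satisfies
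\[\Delta_C(t)=\Delta_{p,q}(t),\]
unless $p=2$, or $6\mid pq$ and $(p-6)(q-6)\le18$, or $(p,q)=(4,5)$. In particular there is no exception if $p\ge10$ or if $pq$ is odd. The list is sharp up to six pairs: we construct an exceptional curve for every type in it other than
\begin{equation}\label{six}
(4,5),\ (7,18),\ (7,24),\ (8,9),\ (8,15),\ (9,10).
\end{equation}

We do not decide these six pairs. We also do not know whether there is a type for which all irreducible tame curves have the group $\bZ_p*\bZ_q$. The first open case is $(5,7)$.

\section{The torus pencil and a substitution}
\subsection{The torus pencil}\label{pencil}
Let $C$ be an irreducible torus curve. Then $f$ and $g$ are coprime, neither is a proper power, and the generic member of the pencil $f^q-tg^p$ is irreducible. Put $K=\{(a,b)\in\bC^2;\ a^q=b^p\}$ and consider
\[\Phi=(f,g):\ \bC^3-F^{-1}(0)\to\bC^2-K .\]
Since $\gcd(p,q)=1$, the curve $\{f=a,\ g=b\}$ with $ab\neq0$ projects bijectively onto a member of the pencil minus $C_p\cap C_q$. Thus the generic fiber of $\Phi$ is irreducible. As $\Phi$ is a locally trivial fibration over a Zariski open set, $\Phi_*$ is surjective on $\pi_1$.

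\begin{Lemma}\label{kernel}
There is an exact sequence
\[1\to\Ker\Phi_*\to\pi_1(\bP^2-C)\to\bZ_p*\bZ_q\to1,\]
and $\pi_1(\bP^2-C)\cong\bZ_p*\bZ_q$ if and only if $\Ker\Phi_*$ is trivial.
\end{Lemma}
\begin{proof}
The map $\Phi$ is equivariant for the $\bC^*$-actions with weights $(1,1,1)$ and $(p,q)$. The class of an orbit is central on both sides. In the torus knot group $\pi_1(\bC^2-K)$ it has infinite order, and the quotient by it is $\bZ_p*\bZ_q$. Dividing by these classes gives the sequence. The last assertion follows since $\bZ_p*\bZ_q$ is Hopfian (cf.\ \cite[\S2.3]{OP}).
\end{proof}

\subsection{A substitution lemma}
Let $p\ge3$, and let $\nu$ and $N\ge2$ be prime to $p$, with $0<\nu<p$. Give the variables $U,V,z$ the weights $\nu,p-\nu,1$. Put $f_0=UV+z^p$, and let $g_0$ be a form of weight $N$ such that $F_0=f_0^N-g_0^p$ is irreducible. Let $C_0$ be the curve $F_0=0$ in the plane $z=1$. The first step of the next proof is of the same kind as the non-proper \'etale maps of Danielewski surfaces in \cite{DP}.

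\begin{Lemma}\label{subst}
Assume that $f_0|_{C_0}$ is not an $\ell$-th power in $\bC(C_0)$ for any prime $\ell\nmid p$. Let $m\ge1$ be prime to $p$. Then there are algebraically independent forms $U,V,z\in\bC[X,Y,Z]$ of degrees $\nu m,(p-\nu)m,m$ such that
\begin{itemize}
\item $f_0(U,V,z)=f^m$ for a form $f$ of degree $p$;
\item $F=f^{Nm}-g^p$ is irreducible, where $g=g_0(U,V,z)$.
\end{itemize}
If all singular points of $C_0$ lie on $f_0=0$, then $C=\{F=0\}$ is tame.
\end{Lemma}
\begin{proof}
Write $\nu m=i+kp$ with $0<i<p$, and put $i'=p-i$. Let $h,h'$ be variables of weights $i,i'$ and put $f=hh'+Z^p$. Distribute the $m-1$ factors $f-\zeta Z^p$ $(\zeta^m=1,\ \zeta\ne1)$ into two products $\Pi,\Pi'$ with $k$ and $m-1-k$ factors. Put
\[U=h\Pi,\qquad V=h'\Pi',\qquad z=Z^m .\]
These have the required weights, and $UV+z^p=f^m$.

In the chart $Z=1$, the map $(h,h')\mapsto(U,V)$ has finite fibers. Its Jacobian is $mf^{m-1}$, and over $UV\neq0$ it is the cyclic covering $f^m=f_0$. By the assumption, the pull-back $C_1$ of $C_0$ is therefore reduced and irreducible. Off $f=0$, it is \'etale over $C_0$.

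The integers $i,i'$ are coprime and not both $1$. Hence there are integers $\beta,\beta'\ge0$ with $i\beta'-i'\beta=\pm1$, $2\beta\le i$ and $2\beta'\le i'$ (take the smaller Farey parent of $i/i'$). Put $T=X^2+YZ$ and
\[h=c_1Z^i+X^{i-2\beta}T^{\beta},\qquad h'=c_2Z^{i'}+c_3X^{i'-2\beta'}T^{\beta'},\]
with generic constants $c_1,c_2,c_3$. In the chart $Z=1$, the functions $X,T$ are coordinates and the exponent matrix is unimodular. So $(X,Y)\mapsto(h,h')$ is an open embedding over the complement of the point $(c_1,c_2)\notin C_1$. Thus $C\cap\{Z\ne0\}$ is isomorphic to a dense open subset of $C_1$.

On $Z=0$ we have $f=c_3X^p$ and $F=F_0(c_3^k,c_3^{m-k},0)X^{pNm}$. The coefficient is non-zero for generic $c_3$, because $z\nmid F_0$ and $V^\nu/U^{p-\nu}=c_3^{\,i}$ varies with $c_3$. So $C$ meets $Z=0$ only at $(0:1:0)$, where $f=g=0$. All assertions follow.
\end{proof}

\section{Fundamental group of tame torus curves}
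\begin{Theorem}\label{group}
Let $2\le p<q$ be coprime.

{\rm(1)} If $C$ is an irreducible tame torus curve of type $(p,q)$ and $C_q$ is smooth at every point of $C_p\cap C_q$, then $\pi_1(\bP^2-C)\cong\bZ_p*\bZ_q$.

{\rm(2)} If $q\equiv1\bmod p$, there is an irreducible tame torus curve $C$ of type $(p,q)$ with an exact sequence
\[1\to F((q-1)^2)\to\pi_1(\bP^2-C)\to\bZ_p*\bZ_q\to1 .\]

{\rm(3)} If $q$ has a divisor $N>1$ with $N\equiv\pm1\bmod p$, there is an irreducible tame torus curve $C$ of type $(p,q)$ with $\pi_1(\bP^2-C)\not\cong\bZ_p*\bZ_q$.
\end{Theorem}

Assertion (1) is a consequence of the theorem of Cogolludo-Agust\'in and Elduque, and we include it for comparison. At $P\in C_p\cap C_q$, choose local coordinates with $g=y$ and $f\equiv x^\iota \bmod y$. Give $x,y$ the weights $p,\iota q$. Since $p<q$, we have
\[f^q-tg^p=x^{\iota q}-ty^p+(\text{higher terms}),\]
so the Milnor number at $P$ does not depend on $t\neq0$. As $C$ is tame, the pencil is equisingular near $t=1$. Hence $C$ has the same group as a generic member, and this group is $\bZ_p*\bZ_q$ by the Main Theorem of \cite{CE2}.

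For (2) and (3), we map the complement to a smooth family of plane curves.

\subsection{A family of plane curves}\label{family}
Let $N=kp+r$ with $k\ge1$ and $r=\pm1$, and assume $p\ge3$ if $r=-1$. Put $\eps=(1-r)/2$ and $n=N+\eps$, so that $n\geq3$. Call a Laurent polynomial
\[L(U)=\sum_{j=0}^kc_jU^{jp+r},\qquad c_0c_k\neq0,\]
{\em admissible} if all its critical values are $p$-th roots of unity and $L-1$ has a simple zero.

An admissible $L$ always exists. Indeed, we can choose $L$ so that $L'$ is proportional to $U^{r-1}(U^p-1)^k$ and $L(1)=1$, because
\[\sum_{j=0}^k\binom kj\frac{(-1)^j}{jp+r}=\frac{k!\,p^k}{\prod_{j=0}^k(jp+r)}\neq0 .\]
The critical points are the $p$-th roots of unity $\zeta$, and $L(\zeta)=\zeta^r$. The only multiple zero of $L-1$ is $U=1$, and its multiplicity is $k+1<n$. For $p=2$, the Chebyshev polynomial $T_N$ is admissible as well.

Let $L$ be admissible and $\gamma\neq0$. Put $L(U,a)=\sum c_jU^{jp+r}a^{k-j}$ and consider the plane curves of degree $n$
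\[\Gamma_{a,b}:\quad U^\eps\bigl(L(U,a)-b\bigr)=\gamma z^n .\]
The curve $\Gamma_{1,1}$ is irreducible, since the left side has a simple zero. If $a^N\neq b^p$, the left side has $n$ distinct zeros. For $a\ne0$ this follows from admissibility, and for $a=0$ it is clear. In this case $\Gamma_{a,b}$ is smooth and transverse to the line at infinity.

Hence $\cZ=\{(U,z,a,b);\ a^N\ne b^p,\ (U,z)\in\Gamma_{a,b}\}$ is a locally trivial fibration over the aspherical space $\bC^2-\{a^N=b^p\}$. We get an exact sequence
\begin{equation}\label{fib}
1\to\pi_1(\Gamma_{a,b})\cong F((n-1)^2)\to\pi_1(\cZ)\to\pi_1(\bC^2-\{a^N=b^p\})\to1 .
\end{equation}

\subsection{Exceptional curves}\label{exc}\mbox{}

\smallskip\noindent
(I) {\bf The case $q\equiv1\bmod p$.} Take $N=q$ and $r=1$, and put
\begin{equation}\label{curveI}
f=\lambda X^p+YZ^{p-1},\qquad g=L(X,f)-\gamma Z^q,\qquad \lambda^q\neq L(1,\lambda)^p .
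\end{equation}
On $Z=0$, $F$ is a non-zero multiple of $X^d$. So $C$ meets this line only at $(0:1:0)\in C_p\cap C_q$. On $Z\neq0$, the functions $X,f,Z$ are coordinates of $\bC^3$ and $\partial g/\partial Z\ne0$, so $(f,g)$ is a submersion. Thus $C$ is reduced and tame. It is irreducible, since $C-C_p\cap C_q$ is in bijection with $\{f=g=1\}\cong\Gamma_{1,1}\cap\{z\neq0\}$.

Use $(U,z,a)$ as coordinates on $\cZ$. The map
\[\Psi:\bC^3-F^{-1}(0)\to\cZ,\qquad(X,Y,Z)\mapsto(X,Z,f)\]
is an isomorphism over $z\neq0$. The remaining divisors $Z=0$ and $z=0$ are irreducible, and $\Psi$ sends the transverse disk $(1,0,s)$ to the transverse disk $(1,s,\lambda)$. So both fundamental groups are the quotient of one group by the normal closure of one meridian, and $\Psi_*$ is an isomorphism. Now (\ref{fib}) and Lemma \ref{kernel} give assertion (2). They also give (3) for $p=2$.

\smallskip\noindent
(II) {\bf The case $p\geq3$, $q=Nm$, $N=kp+r$.} Give $U,V,z$ the weights $1,p-1,1$ and put
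\[f_0=UV+z^p,\qquad g_0=L(U,f_0)-\gamma U^{-\eps}z^n,\]
where $\gamma=2$ if $r=1$ and $\gamma=c_0$ if $r=-1$. In the second case $g_0$ is still a polynomial, because $U$ divides $f_0^k-z^{kp}$.

We claim that $(f_0,g_0)$ is a submersion at each point with $F_0=0$ and $z\ne0$. If $U\neq0$, use the coordinates $U,f_0,z$ as in (I). If $U=0$ and $r=1$, then $F_0=(1-(-2)^p)z^{pN}\ne0$. If $U=0$ and $r=-1$, then $f_0=z^p$ and $g_0=kc_0z^{(k-1)p}V$ on this plane, and the claim is clear.

The polynomials $f_0,g_0$ are coprime, since $f_0$ is irreducible and $g_0(1,0,0)\neq0$. Up to finitely many points, the curve $f_0=g_0=1$ is isomorphic to $\Gamma_{1,1}$. Its $\bC^*$-orbit is dense in $F_0=0$, so $F_0$ is irreducible. By the claim, $C_0$ is smooth off $f_0=0$.

On the curve $f_0=0$, $z=1$, the function $g_0=c_kU^N-\gamma U^{-\eps}$ has a zero. By the claim and Euler's relation, $f_0$ and $g_0$ are local coordinates of the plane $z=1$ at this point. So $f_0$ vanishes to order exactly $p$ on a branch of $C_0$. Lemma \ref{subst} now gives an irreducible tame curve $C$ of type $(p,q)$.

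The map $(U,z,f^m,g):\bC^3-F^{-1}(0)\to\cZ$ is dominant. It sends a generic fiber $\Phi^{-1}(a,b)$ dominantly to $\Gamma_{a^m,b}$, so the image of $\pi_1(\Phi^{-1}(a,b))$ has finite index in $F((n-1)^2)$. By (\ref{fib}), some loop in this fiber is non-trivial in $\pi_1(\cZ)$. Thus $\Ker\Phi_*\neq1$, and Lemma \ref{kernel} completes the proof of Theorem \ref{group}. \qed

\begin{Remark}
For $(p,q)=(2,3)$, the curve (\ref{curveI}) must lie in the exceptional class of \cite{OP}. So the group presented there is an extension of $\bZ_2*\bZ_3$ by $F(4)$.

For $q=p+1$, the smoothness hypothesis in (1) cannot be relaxed by even one node. Replace $f$ in (\ref{curveI}) by $\lambda X^p+cZ^p+Y^{p-1}Z$ with $c$ generic. In the chart $Z=1$, this pulls the curve back by a cyclic covering branched along a transverse line, and on $Z=0$ nothing changes. The new curve is irreducible and tame, and its group is not generic by the last paragraph of (II). The only singular point of $C_q$ on $C_p$ is $(0:1:0)$, where $g$ has the quadratic part $c_0XZ$.
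\end{Remark}

\section{Alexander polynomial of torus curves}
Let $M=\{F=1\}\subset\bC^3$ be the Milnor fiber. Our main result is the following.

\begin{Theorem}\label{main}
Let $2\le p<q$ be coprime.

{\rm(1)} Let $C$ be an irreducible torus curve of type $(p,q)$ with arbitrary singularities, and assume $p\ge3$. Then
\[\Delta_C(t)=\Delta_{p,q}(t)\,(t^2-t+1)^{k_1}(t^4-t^3+t^2-t+1)^{k_2},\qquad k_1,k_2\geq0,\]
where
\begin{itemize}
\item $k_1=0$ unless $6\mid pq$ and $(p-6)(q-6)\le18$;
\item $k_2=0$ unless $p=3$ and $10\mid q$, or $(p,q)=(4,5)$.
\end{itemize}
For all other types, $\Delta_C=\Delta_{p,q}$ and $b_1(M)=(p-1)(q-1)$.

{\rm(2)} (Exceptional types) There is an irreducible torus curve of type $(p,q)$ with $\Delta_C\neq\Delta_{p,q}$ in each of the following cases:
\[p=2;\qquad 3\le p\le6\ \text{ and }\ 6\mid pq;\qquad (p,q)=(7,12).\]
It can be taken tame if $p\in\{2,3,6\}$ or $(p,q)=(5,6)$.
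\end{Theorem}

The coprime pairs with $p\ge7$, $6\mid pq$ and $(p-6)(q-6)\le18$ are $(7,12)$ and the last five pairs in (\ref{six}). Thus the theorem decides every type except those in (\ref{six}). Combining it with Theorem \ref{group}, we see that the Alexander polynomial no longer detects the exceptional tame curves, as it does for sextics.

\begin{Corollary}
Assume that $p\ge10$ or that $pq$ is odd, and that $q$ has a divisor $N>1$ with $N\equiv\pm1\bmod p$. Then there is an irreducible tame torus curve of type $(p,q)$ with $\Delta_C=\Delta_{p,q}$ and $\pi_1(\bP^2-C)\not\cong\bZ_p*\bZ_q$.
\end{Corollary}

\subsection{The cyclic covering}
Let $\tM$ be an equivariant resolution of the surface $w^d=F(X,Y,Z)$ in $\bP^3$. It is birational to $M$. Let $\sigma$ be the automorphism $w\mapsto\zeta w$, where $\zeta=\exp(2\pi i/d)$. We use the following facts, valid for any irreducible curve (\cite{Li,Ra}): $\Delta_C$ is the characteristic polynomial of $\sigma$ on $H^1(\tM;\bQ)$, its degree is $b_1(M)$, and $\Delta_C(1)=\pm1$.

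Let $D$ be the smooth projective model of the curve $a^q-b^p=1$. It has positive genus, so $(a,b)=(f/w^p,g/w^q)$ defines an equivariant morphism $\psi:\tM\to D$. Its generic fiber is irreducible by \S\ref{pencil}. The characteristic polynomial of $\sigma$ on $H^1(D)$ is $\Delta_{p,q}$. Hence
\[\Delta_C=\Delta_{p,q}\,\Theta,\]
where $\Theta$ is the characteristic polynomial of $\sigma$ on the rational Hodge structure $H^1(\tM)/\psi^*H^1(D)$.

The next lemma uses the wedge product argument of Castelnuovo and de Franchis. For a related estimate in terms of Jacobian syzygies, see \cite{DS}.

\begin{Lemma}\label{key}
Let $\omega$ be a holomorphic $1$-form on $\tM$ with $\sigma^*\omega=\zeta^j\omega$, where $0<j<d$. If $\omega\notin\psi^*H^0(D,\Omega^1_D)$, then $j\le p+q-3$.
\end{Lemma}
\begin{proof}
Take affine coordinates $x,y$ with a generic line at infinity $L_\infty$, so that $w^d=F(x,y)$. The form $\theta=\omega/w^j$ is $\sigma$-invariant, so it is a rational form on $\bP^2$. It is regular off $C\cup L_\infty$. It vanishes to order at least $j$ along $L_\infty$, since the covering is unramified there and $w$ has a simple pole.

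Near a generic point of $C$, take local coordinates $(s,F)$ and write $\theta=A\,ds+B\,dF/F$. Then $(s,w)$ are coordinates on $\tM$, and $w^jA$ and $w^{j-1}B$ are regular. Since $0<j<d$, both $A$ and $B$ are regular. So $\theta$ has at most a logarithmic pole along $C$.

The form $q\,b\,da-p\,a\,db=-q\,da/b^{p-1}$ is holomorphic on $D$. Its pull-back is
\[\omega_0=w^{d-p-q}\,\theta_0,\qquad\theta_0=\frac{q\,g\,df-p\,f\,dg}{F}.\]
By the above, $\theta_0$ is also logarithmic along $C$, and it vanishes to order at least $d-p-q$ along $L_\infty$. Therefore
\[\theta\wedge\theta_0=R\,\frac{dx\wedge dy}{F}\]
with a polynomial $R$.

Suppose that $R=0$. Then $\omega=h\omega_0$ for a rational function $h$. Both forms are closed, so $dh\wedge\omega_0=0$. Thus $h$ is constant on the generic fibers of $\psi$, and $\omega$ is the pull-back of a rational form on $D$. That form has no pole because $\omega$ has none, contrary to the hypothesis.

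So $R\neq0$. Comparing orders along $L_\infty$, we get $d-3-\deg R\ge j+(d-p-q)$. Hence $j\le p+q-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Suppose that $\Theta$ has a root of order $e$. Then $e\mid d$. Since $\Delta_C(1)=\pm1$, $e$ is neither $1$ nor a prime power. Since $\Theta$ has rational coefficients, all primitive $e$-th roots of unity are roots of $\Theta$.

Let $c$ be the largest integer prime to $e$ with $c\le e/2$, and put $j=cd/e\le d/2$. By the Hodge decomposition, $\zeta^j$ or $\zeta^{d-j}$ is the eigenvalue of a holomorphic form which does not come from $D$. In both cases Lemma \ref{key} gives $j\le p+q-3$. Thus
\begin{equation}\label{ineq}
\frac ce\le\frac{p+q-3}{pq}=\frac13-\frac{(p-3)(q-3)}{3pq}\le\frac13 .
\end{equation}
Now $c$ equals $(e-1)/2$, $e/2-1$ or $e/2-2$, according as $e$ is odd, $e\equiv0$ or $e\equiv2\bmod4$. So $c/e\geq5/14>1/3$ unless $e=6$ or $e=10$.

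For $e=6$ we have $c=1$, and the first inequality in (\ref{ineq}) reads $(p-6)(q-6)\le18$. For $e=10$ we have $c=3$, and it reads $3pq\le10(p+q-3)$. This holds only for $p=3$ or $(p,q)=(4,5)$.
\end{proof}

\subsection{A second torus decomposition}
For $p\geq3$, the examples rest on the well-known relation between decompositions $F=\alpha^2+\beta^3$ and the factor $t^2-t+1$ (see \cite{CL}). We need it in the following form.

\begin{Lemma}\label{second}
Let $C$ be an irreducible torus curve with $6\mid d$. Assume that $F=\alpha^2+\beta^3$, where $\alpha,\beta$ are homogeneous rational functions and $f,g,\beta$ are algebraically independent. Then $t^2-t+1$ divides $\Theta$.
\end{Lemma}
\begin{proof}
The functions $x=\beta/w^{d/3}$ and $y=\alpha/w^{d/2}$ map $\tM$ to the elliptic curve $y^2+x^3=1$. The pull-back of $dx/y$ is holomorphic and has the eigenvalue $\zeta^{d/6}$. It does not come from $D$, because $x^3=\beta^3/F$ is not algebraic over $\bC(f^q/g^p)$.
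\end{proof}

Such a decomposition persists when algebraically independent forms are substituted for the variables. One source of decompositions is the identity
\begin{equation}\label{id}
4A^3+27(u^3+Au+z^3)^2=4(A+3Q)^3-9\bigl((u-2z)A+3(u-z)Q\bigr)^2,
\end{equation}
where $Q=u^2-uz+z^2$. Here $A$, $u^3+Au+z^3$ and $A+3Q$ are algebraically independent if $A,u,z$ are.

\subsection{Exceptional types with $p\le4$}
We now prove Theorem \ref{main} (2) case by case.

\smallskip\noindent
(I) {\bf Type $(2,q)$.} Take the tame curve (\ref{curveI}) with $L=T_q$ and $\gamma=1/2$. Putting $X=(s+t)/2$ and $f=st$, we get
\[F=s^qt^q-\tfrac14(s^q+t^q-Z^q)^2 .\]
This polynomial is symmetric in $s,t,Z$; it defines Hirano's curve \cite{Hi}. Let $M'$ be the surface $F=1$ in the space of $(s,t,Z)$. Then $M$ is birational to the quotient of $M'$ by $s\leftrightarrow t$.

By symmetry, $M'$ has three maps to $D$, namely $\psi_Z=(st,(s^q+t^q-Z^q)/2)$ and the analogous $\psi_s,\psi_t$. For $1\le i\le(q-1)/2$, let $\omega_Z,\omega_s,\omega_t$ be the pull-backs of the holomorphic form $a^{i-1}da/b$. They are linearly independent, since they belong to distinct characters of the group which multiplies $s,t,Z$ by $q$-th roots of unity. The forms $\omega_Z$ and $\omega_s+\omega_t$ descend to $\tM$ and have the same eigenvalue under $\sigma$. Therefore $\Delta_{2,q}^2$ divides $\Delta_C$.

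\smallskip\noindent
(II) {\bf Type $(3,2m)$.} Take the tame curve of \S\ref{exc} (II) with $N=2$ and $L=(U^2+2U^{-1})/3$. Then $g_0=(U^2+2V)/3$, so
\[f_0=z^3-\tfrac12U^3+\tfrac32g_0U .\]
Put $u=\kappa U$ and $A=3g_0/(2\kappa)$, where $\kappa^3=-1/2$. Then $27F_0$ is the left side of (\ref{id}), and Lemma \ref{second} applies.

\smallskip\noindent
(III) {\bf Type $(4,3m)$, $m$ odd.} Put $\rho=Z^m$ and consider, for a cubic form $h$,
\[H=(h^m-3\rho^3)^2-12\rho^6=\prod_{i=1}^{2m}(h-c_iZ^3).\]
The constants $c_i$ are distinct. Write $H=\Pi_1\Pi_2$, where $\Pi_i$ is a product of $m$ of these factors and contains $h-c_iZ^3$. Take
\[h=X(X-Z)Y+(c_2-c_1)XZ^2+c_1Z^3,\qquad W=2(X-Z)/X .\]
Then $S=W\Pi_1$ and $T=\Pi_2/W$ are polynomials with $ST=H$. Define $f,g,\xi$ by
\[f=Zh,\qquad 4\sqrt3\,g=S-T,\qquad 6\xi+h^m-3\rho^3=(S+T)/2 .\]
The functions $A=f^m$, $u=\xi/\rho$ and $z=\rho^2-u$ are algebraically independent, and
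\[u^3+Au+z^3=\rho^6+(h^m-3\rho^3)\xi+3\xi^2=\tfrac1{12}\bigl(\tfrac14(S+T)^2-H\bigr)=g^2 .\]
So $F=4f^{3m}+27g^4$ is the left side of (\ref{id}). By Lemma \ref{second}, it remains to show that $F$ is irreducible.

The line $Z=0$ is not a component, since $f=0$ and $g\not\equiv0$ on it. In the chart $Z=1$, the functions $h,W$ are coordinates off the lines $X=0$ and $X=1$. The map $(X,Y)\mapsto(h,g)$ contracts no curve. Indeed, $\Pi_1$ and $\Pi_2$ never vanish together, and $g$ is not constant on either of the two lines.

This map has degree $2$, with the equation $\Pi_1W^2-4\sqrt3\,gW-\Pi_2=0$. The discriminant is a constant times $12g^2+H$. Parametrize the irreducible curve $4h^{3m}+27g^4=0$ by $h=\tau^4$, $g=c\tau^{3m}$ with $c\neq0$. Then
\[12g^2+H=s^4+12c^2s^3-6s^2-3,\qquad s=\tau^{2m}.\]
A square with non-zero constant term and no linear term has no cubic term. So this quartic has a non-zero root of odd multiplicity, and it is not a square in $\bC(\tau)$. Hence $F$ is irreducible.

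\subsection{Exceptional types with $p\geq5$}
The remaining examples come from a Halphen pencil in the weighted plane $\bP(1,2,3)$ with coordinates $z,x,y$.

Let $n\ge5$ be prime to $6$. Let $E'$ be the elliptic curve with $j$-invariant $0$, and let $\pi:E'\to E$ be a cyclic isogeny of degree $n$. Embed $E$ in $\bP(1,2,3)$ by a Weierstrass equation $e(z,x,y)=0$ of weight $6$, with origin $O$ on $z=0$. Choose $P\in E$ so that $\cO_E(P-O)$ generates the kernel of $\pi^*$ on the Picard group. Then $P$ has order $n$. In the chart $z=1$, the functions $\tau=x-x(P)$ and $e$ are local coordinates at $P$. Let $v$ be the monomial valuation with $v(\tau)=1$ and $v(e)=6$.

\begin{Lemma}\label{halphen}
There is a form $k$ of weight $n$, with $v(k)\geq n$ and with the divisor $nP$ on $E$, such that $F_0=e^n+k^6$ has the following properties.
\begin{itemize}
\item $F_0$ is irreducible, and the curve $C_0=\{F_0=0\}$ has at most one singular point other than $P$.
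\item $F_0=\alpha^2+\beta^3$, where $\alpha,\beta$ are weighted homogeneous rational functions and $e,k,\beta$ are algebraically independent.
\end{itemize}
\end{Lemma}
\begin{proof}
The graded ring modulo $e$ is $\bigoplus_i H^0(E,\cO(iO))$. Hence the forms of weight $n$ make up a space of dimension $\sum_{0\le 6j<n}(n-6j)$. This is also the colength of the ideal $I=\{v\ge n\}$ in the local ring $\cO_P$. The map from these forms to $\cO_P/I$ is not onto. Indeed, $H^0(E,\cO(nO))\to\cO_{E,P}/(\tau^n)$ is a map of $n$-dimensional spaces, and it has a kernel because $nP\sim nO$. So there is a form $k\neq0$ with $v(k)\ge n$.

Write $k=e^jk'$ with $e\nmid k'$. Then $k'$ cuts out the divisor $(n-6j)P$ on $E$. As $P$ has order $n$, we get $j=0$.

Resolve the points $A_1$ and $A_2$ of $\bP(1,2,3)$ minimally, and blow up $P$ six times along $E$. On the resulting rational surface $S$, the strict transform $\widetilde E$ is anticanonical. Its normal bundle $\cO_E(6O-6P)$ has order $n$. Hence $|n\widetilde E|$ is a Halphen pencil, that is, a relatively minimal elliptic fibration whose only multiple fiber is $n\widetilde E$. Its Jacobian fibration $J$ is a rational elliptic surface with the same Kodaira types of fibers (\cite[\S\S5.3, 5.6]{CD}).

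Since $v(k^6)\ge6n$, the pencil is spanned by $e^n$ and $k^6$. The fiber given by $k^6$ has a component of multiplicity at least $6$, so it is of type $II^*$. Therefore $J$ has an equation
\[y'^2=x'^3+cx'+t,\]
where $c$ is a constant and $t$ is a non-constant affine function of $e^n/k^6$.

After a base change of order $n$ and normalization, the fiber $n\widetilde E$ becomes the \'etale covering of $E$ defined by the normal bundle. This covering is $E'$. So the fiber of $J$ at $e=0$ is smooth with $j$-invariant $0$. This forces $c=0$, and $t\ne0$ at $e=0$. After rescaling $k,x',y'$, we may assume $t=F_0/k^6$.

The fiber $t=0$ is of type $II$: it is reduced and irreducible, with a single singular point. This proves the first assertion. Multiplication by the degree of a multisection gives a dominant rational map $S\dashrightarrow J$ over the $t$-line. Thus $x',y'$ are rational functions on $S$, and $x'$ is transcendental over $\bC(t)$. Take $\alpha=k^3y'$ and $\beta=-k^2x'$.
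\end{proof}

By Lemma \ref{second}, it now suffices to find substitutions which turn $F_0$ into an irreducible polynomial of the required type. Note that $k$ meets $C_0$ only at $P$, with intersection number $n^2$. So $k|_{C_0}$, in the chart $z=1$, is not an $\ell$-th power for any prime $\ell\nmid n$.

\smallskip\noindent
(IV) {\bf Types $(6,n)$ and $(5,6)$.} Substitute
\[z=Z,\qquad x=x_0Z^2+XZ,\qquad y=y_0Z^3+X^2Y,\]
where $(x_0,y_0)\notin C_0$. If $C_0$ has a second singular point in the chart $z=1$, we take its $x$-coordinate for $x_0$. Then $C\cap\{Z\neq0\}$ is isomorphic to $C_0\cap\{z\ne0,\ x\ne x_0\}$. On $Z=0$ we have $k=0$, since $3\nmid n$, and $e$ is a non-zero multiple of $(X^2Y)^2$. So $C$ is irreducible and tame.

\smallskip\noindent
(V) {\bf Type $(5,6m)$.} Let $n=5$. The coefficient of $xy$ in $k$ is non-zero, since $k(O)\neq0$. So
\[k=(x+c_1z^2)(c_2y+c_3xz+c_4z^3)+c_5z^5,\qquad c_2\ne0 .\]
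Here $c_5\ne0$, for otherwise $x+c_1z^2$ would cut out $2P$ on $E$. After a change of coordinates, $k=UV+z^5$ with the weights $2,3,1$. Apply Lemma \ref{subst} with $f_0=k$ and $g_0=-e$.

\smallskip\noindent
(VI) {\bf Type $(7,12)$.} Let $n=7$. The form $k$ is irreducible, since a factor of weight $n'<7$ would cut out $n'P$ on $E$. In the chart $z=1$, the curve $k=0$ is a cubic, and the coefficient of $x^2y$ is non-zero. It is singular at $P$ because $v(k)\ge7$. In particular $k$ is not linear in $y$. The point $P$ is a node, as a cusp meets a smooth germ with multiplicity at most $3$. After rescaling $x$ and $y$, we can therefore write
\[4zk=(2zy+B)^2-(x-c_0z^2)^2(x-c_1z^2)(x-c_2z^2),\]
where $B(x,z)\equiv x^2\bmod z^2$, $c_0=x(P)$, and $c_0,c_1,c_2$ are distinct.

Let $\lambda$ be generic. Let $I(X,Z)$ be the quadratic form with the values $c_0,c_1,c_2$ at $(0,1),(1,1),(\lambda,1)$. Put
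\begin{gather*}
z=Z^2,\qquad x=X(X-Z)(X-\lambda Z)Y+Z^2I,\qquad W=\frac{X^2}{(X-Z)(X-\lambda Z)},\\
S=W(x-c_1Z^4)(x-c_2Z^4),\qquad T=(x-c_0Z^4)^2/W .
\end{gather*}
Then $S,T$ are polynomials of degree $8$. Modulo $Z^2$ we have $S+T\equiv2x^2$ and $S-T\equiv2(1+\lambda)x^2Z/X$. So the equations
\[4Zf=S-T,\qquad 2Z^2y+B=(S+T)/2\]
define forms $f,y$ of degrees $7,6$, and $k(z,x,y)=f^2$. Thus $F_0$ becomes $F=f^{12}+g^7$ with $g=e(z,x,y)$. It remains to show that $F$ is irreducible.

On $Z=0$ we have $x=X^3Y$ and $y=f^2/x^2$, so $y^2/x^3$ is a non-zero multiple of $Y/X$. Hence this line is not a component. In the chart $Z=1$, the functions $X,x$ are coordinates off the lines $X=0,1,\lambda$. The function $S+T$ is not constant on these lines, nor on any other component of a curve $x=\text{const}$. So $(X,Y)\mapsto(x,y)$ contracts no curve, and every component of $C$ dominates $C_0$.

This map corresponds to a tower of quadratic extensions
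\[\bC(x,y)\subset\bC(x,y,\sqrt k)=\bC(x,W)\subset\bC(x,X).\]
The pull-back $C_1$ of $C_0$ to the middle field is reduced and irreducible, since $k|_{C_0}$ is not a square. On $C_1$, the function $W$ is not identically zero, because $ST\not\equiv0$. It vanishes over $P$, because $S=2y+B+2f$ does. So $W$ is not constant on $C_1$. Neither $C_1$ nor $W|_{C_1}$ depends on $\lambda$.

The second extension has the discriminant $W((1-\lambda)^2W+4\lambda)$. For generic $\lambda$, this function has a simple zero on $C_1$. Hence $F$ is irreducible. This completes the proof of Theorem \ref{main}. \qed

\end{document}
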